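\documentclass[11pt,letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{The Longest Queue in the Supermarket Model on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady state of the supermarket model on a graph with $N$ vertices. Tasks arrive at every vertex at rate $\lambda<1$ and join the shortest queue among that vertex and $d-1$ random neighbors. On a clique, queue lengths have a doubly exponential tail and the longest queue has length $\log_d\log N+O(1)$. We determine what replaces these two laws on every nearly regular graph whose degree $D$ exceeds a constant and a fixed power of $1/(1-\lambda)$. No expansion, symmetry or relation between $D$ and $N$ is assumed. At every server the tail is doubly exponential up to level $\log_d(\log D/(1-\lambda))$, and beyond that level it is geometric with an explicit ratio of order $D^{-d(d-1)}$. Our upper and lower bounds agree up to a bounded shift of the level, and they locate the longest queue up to an additive constant. For two choices on any such $D$-regular graph, its expected length is
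\[
\log_2\frac{\log D}{1-\lambda}+\frac{\log N}{2\log(D/\lambda)}+O(1),
\]
uniformly in the graph and as $\lambda\uparrow1$. In particular, at a fixed load and with diverging degree, the longest queue stays within a constant of its value on the clique if and only if the degree is at least a power of $N$.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
Place a single-server queue at each of the $N$ vertices of a graph. Every vertex generates tasks at rate $\lambda<1$. A task inspects the queue where it originates and the queues of $d-1$ random neighbors, and joins the shortest. Service times are exponential with mean one. The graph encodes constraints such as distance or data locality, and one wants to know how much of the benefit of having $d\ge2$ choices survives these constraints.

On the clique, that benefit is expressed by two results about rare events. Mitzenmacher~\cite{M01} and Vvedenskaya {\em et al.}~\cite{VDK} showed that the stationary fraction of queues with at least $k$ tasks tends to $\lambda^{(d^k-1)/(d-1)}$. Luczak and McDiarmid~\cite{LM} showed that the longest queue has length $\log_d\log N+O(1)$, whereas it is of order $\log N$ without choice.

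Budhiraja, Mukherjee and Wu~\cite{BMW} proved that, over finite time intervals, every nearly regular graph with diverging degree has the same mean-field limit as the clique. They left the steady state open. Even in steady state, however, a mean-field limit describes only those levels that are reached by a positive fraction of the servers. It does not say how far the doubly exponential decay extends on a given graph, or how long the longest queue is. This paper answers both questions.

\paragraph{Related work.}
Rutten and Mukherjee proved steady-state mean-field limits for the related bipartite model, first under an expansion condition~\cite{RM1} and then without it~\cite{RM2}. For regular graphs of degree $D$ and fixed load, \cite{RM2} bounds the mean-square error of the global occupancy measure by a negative power of $\log D$. For the clique with $\lambda\uparrow1$, see \cite{BL,EG}.

Graphs of fixed degree were considered by Turner~\cite{T} and Gast~\cite{G}. Goldsztajn and Ferragut~\cite{GF} proved geometric lower bounds on the stationary occupancy of networks with limited connectivity. Olesker-Taylor, Sauerwald and Zanetti~\cite{OSZ} used potential functions to bound the longest queue in terms of a conductance-like quantity. Fernley and Gerencs\'er~\cite{FG} studied the longest queue on a hypergraph that changes over time. To our knowledge, neither the crossover in the tail nor the sharp dependence of the longest queue on the degree was known for static graphs.

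The result closest in form to ours concerns balls and bins, where nothing departs. Kenthapadi and Panigrahy~\cite{KP} showed that $N$ balls placed with two choices on a $D$-regular graph produce a maximum load of at most $\log\log N+O(\log N/\log(D/\log^4N))$. They gave a nearly matching lower bound by considering an edge that is sampled many times. The same mechanism governs the far tail here. Their upper bound counts witness trees, and relies on the total number of balls being of order $N$. For arbitrarily many balls, see Peres, Talwar and Wieder~\cite{PTW}.

\paragraph{Main contributions.}
Theorem~\ref{th:max} locates the stationary longest queue up to an additive constant, with exponential tails for the error. Theorem~\ref{th:tail} describes the whole tail of the queue length at each individual server, up to a bounded shift. Theorem~\ref{th:local} shows that the occupancy measure of each neighborhood concentrates at the mean-field fixed point. All three results are non-asymptotic. They cover all degrees from a large constant to $N-1$, and they allow $1-\lambda$ to vanish polynomially in the degree.

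The main difficulty is the upper bound. Induction over levels, as in \cite{ABKU,LM}, would require all neighborhoods to behave typically. When $D$ is small compared with $\log N$, congested neighborhoods are always present somewhere, and one has to show that congestion does not spread. Moreover, a congested neighborhood is far less likely than a few long queues, so the two need different exponential weights, although each can cause the other. We construct a finite family of Lyapunov functions, each of which multiplies weights for a set of tagged servers by a weight for one neighborhood. At every state, the drift of a member of this family is negative up to a small multiple of the other members. A maximum principle then bounds all of them at once, with no union bound over the graph.

This construction uses the monotonicity of the mean-field equations, which goes back to \cite{VDK}, and exponential potentials, which are a standard tool \cite{PTW}. The lower bound uses the generator form of Stein's method~\cite{B}.

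\paragraph{Organization of the paper.}
Section~\ref{sec:main} defines the model and states the results for deterministic and random graphs. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:conclusion} describes what remains open.

\paragraph{Notation.}
Fix $d\ge2$ and $\lambda_0\in(0,1)$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$ and $\lambda_0$, as do the constants implicit in $O(\cdot)$. A vertex $v$ has neighbor set $\cN_v$ and degree $D_v$, and $B_i(v)$ is the set of vertices within distance $i$ of $v$. Logarithms without a base are natural. We write $O_{\P}(1)$ for a tight sequence.

\section{Model description and main results}\label{sec:main}

Let $G=(V,E)$ be a simple graph with $N$ vertices. Each vertex $v$ has its own Poisson stream of tasks, of rate $\lambda$. The \emph{sample} of a task from $v$ consists of $v$ and $d-1$ distinct neighbors chosen uniformly. The task joins a shortest queue in its sample, with ties broken uniformly. Each nonempty queue completes tasks at rate one. The vector of queue lengths is a Markov chain. We write $X=(X_v)_{v\in V}$ for a vector with its stationary law, and put
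\[
M=\max_{v\in V}X_v,\qquad Q^v_k=\frac1{D_v}\sum_{x\in\cN_v}\one_{\{X_x\ge k\}}.
\]

A \emph{star} is a set of $d$ vertices that can occur as a sample. A star $S$ is sampled at rate $\lambda_S$, which puts a load $\rho_S$ on its $d$ servers:
\[
\lambda_S=\lambda\sum_{v\in S:\,S\subseteq B_1(v)}\binom{D_v}{d-1}^{-1},\qquad \rho_S=\frac{\lambda_S}{d}.
\]
For a vertex $v$, let $\rho_v=\max_{S\ni v}\rho_S$.

\subsection{Stationary estimates for deterministic graphs}

Let $a=1/(20000d^2)$, and let $D_0=D_0(d,\lambda_0)$ be sufficiently large.

\begin{condition}[Degrees and load]\label{cond}
We have $\lambda_0\le\lambda<1$, and there are an integer $D\ge D_0$ and a number $\gamma$ such that
\[
D^{-a}\le\gamma\le\frac{1-\lambda}{8},\qquad D\le D_v\le(1+\gamma)D\quad\text{for all }v\in V.
\]
\end{condition}

Under this condition,
\begin{equation}\label{eq:rho}
cD^{-(d-1)}\le\rho_S\le\min\{CD^{-(d-1)},\,D^{-1}\}.
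\end{equation}
Define the real numbers $k_*$ and $m_*$ by
\[
k_*=\log_d\frac{\log D}{1-\lambda},\qquad \sum_{v\in V}\rho_v^{\,dm_*}=1.
\]
By \eqref{eq:rho},
\begin{equation}\label{eq:mstar}
m_*=\frac{\log N}{d(d-1)\log D+O(1)}.
\end{equation}

\begin{theorem}[Longest queue]\label{th:max}
Under Condition~\ref{cond}, the chain is positive recurrent and
\[
\P\big(|M-k_*-m_*|\ge t\big)\le Ce^{-ct},\qquad t\ge0.
\]
In particular, $\E M=k_*+m_*+O(1)$.
\end{theorem}

\begin{remark}
If $d=2$ and $G$ is $D$-regular, then $\rho_v=\lambda/D$ for all $v$. This gives the formula in the abstract, in which the topology does not appear. A union of small cliques, a ring with edges of bounded range and a random regular graph of the same size and degree therefore have the same longest queue, up to an additive constant. For $d\ge3$ and regular $G$, the topology enters only through the $O(1)$ term in \eqref{eq:mstar}. For instance, $\rho_v=\lambda/\big(d\binom{D}{d-1}\big)$ if $G$ has no triangles.
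\end{remark}

The next result describes a tagged server. For real $t$, let
\[
\Phi_v(t)=\begin{cases}\exp\big(-(1-\lambda)d^{\,t}\big),& t\le k_*,\\[2pt] D^{-1}\rho_v^{\,d(t-k_*)},& t>k_*.\end{cases}
\]
This function is continuous and decreasing.

\begin{theorem}[Tail at a tagged server]\label{th:tail}
Under Condition~\ref{cond}, for every $v\in V$ and every integer $k\ge0$,
\[
c\,\Phi_v(k+C)\le\P(X_v\ge k)\le C\,\Phi_v(k-C).
\]
Moreover, $\E X_v=\log_d\frac1{1-\lambda}+O(1)$.
\end{theorem}

\begin{theorem}[Local occupancy measures]\label{th:local}
Under Condition~\ref{cond}, for every $v\in V$,
\[
\P\Big(\sup_{k\ge0}\big|Q_k^v-\lambda^{(d^k-1)/(d-1)}\big|>\frac{C\gamma}{1-\lambda}\Big)\le\exp(-D^a).
\]
\end{theorem}

\begin{remark}\label{rem:nec}
A polynomial relation between $D$ and $1-\lambda$ is necessary. On a disjoint union of cliques of size $D+1$, the number of tasks in a clique dominates an $M/M/1$ queue with load $\lambda$. Hence $\E X_v\ge\lambda/((D+1)(1-\lambda))$, and Theorem~\ref{th:tail} would be false with any $a>1$.
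\end{remark}

At a fixed load we obtain the degree needed to match the clique.

\begin{corollary}[Diverging degrees]\label{cor}
Fix $\lambda\in(0,1)$. Suppose that the minimum degree $D=D(N)$ of $G_N$ tends to infinity, and that the ratio of the maximum to the minimum degree tends to one. Then
\begin{equation}\label{eq:cor}
M=\log_d\log D+(1+o(1))\frac{\log N}{d(d-1)\log D}+O_{\P}(1).
\end{equation}
Consequently:
\begin{enumerate}
\item[\rm(i)] $M-\log_d\log N$ is tight if and only if $\liminf\log D/\log N>0$.
\item[\rm(ii)] $M/\log_d\log N\to1$ in probability if and only if $\log N/\log D=o(\log\log N)$.
\end{enumerate}
\end{corollary}

\subsection{Stationary estimates for random graphs}

\begin{corollary}[Quenched law]\label{cor:er}
Fix $\lambda\in(0,1)$, and let $G_N$ be an Erd\H{o}s--R\'enyi graph with edge probability $p_N$, where $Np_N/\log N\to\infty$. For almost every realization of $\{G_N\}$, the conclusions of Corollary~\ref{cor} hold with $D$ replaced by $Np_N$.
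\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the main results}

The plan is as follows. Lyapunov functions confine the occupancy measure of each neighborhood between two mean-field profiles, up to level $k_*$. They also bound joint exponential moments of the queue lengths above that level, at nearly the correct rate. This is enough to show that a very long queue is built by a single star with no outside help, which gives the exact rate. We state five lemmas, derive the main results from them, and prove the lemmas afterwards.

Condition~\ref{cond} is assumed throughout, and inequalities that hold for large $D$ are used without comment. Put
\begin{gather*}
\eps=1-\lambda,\qquad b=\frac1{40d},\qquad p=\frac{5d}{b},\qquad \delta=D^{-b/2},\\
\theta_i=D^{-1+ib},\qquad \Lambda=\frac{\theta_9^{-(d-1)}}{4d}.
\end{gather*}
Then $a=1/(100p)$, so $\delta/\gamma^2\to0$ uniformly as $D\to\infty$. Also $k_*\le C\log D$, $|B_2(v)|\le2D^2$, and
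\begin{equation}\label{eq:Lambda}
D^{1/2}\le D^{(d-1)(1-1/(4d))}\le\Lambda\le D^{d-1}.
\end{equation}
Let $\lambda_\pm=\lambda(1\pm4\gamma)$ and $F_\pm(t)=\lambda_\pm^{(d^t-1)/(d-1)}$ for real $t$. Since $\frac12\log(1/\lambda)\le\log(1/\lambda_\pm)\le C\eps$,
\begin{equation}\label{eq:F}
\exp(-C\eps d^t)\le F_\pm(t)\le C\exp(-c\eps d^t).
\end{equation}

Let $L$ be the generator of the chain, and let $c_x=c_x(X)$ be the rate at which tasks join queue $x$. We have
\begin{equation}\label{eq:total}
c_x\le\sum_{S\ni x}\lambda_S=\lambda+\lambda\sum_{y\in\cN_x}\frac{d-1}{D_y}\le d.
\end{equation}
In stationarity, the probability flows into and out of any set of states are equal. In particular,
\begin{equation}\label{eq:flux}
\P(X_x=k+1)=\E\big[c_x\one_{\{X_x=k\}}\big],\qquad k\ge0.
\end{equation}

\begin{lemma}\label{lem:rates}
Suppose that $X_x=k-1$, and let $q\le r$ be real numbers.
\begin{enumerate}
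\item[\rm(i)] If $Q^y_{k-1}\le r$ and $Q^y_k\le q$ for all $y\in B_1(x)$, then
\[c_x\le\lambda(1+2\gamma)\,d\int_0^1(q+u(r-q))^{d-1}\,du.\]
\item[\rm(ii)] If $Q^y_{k-1}\ge r+d/D$ and $Q^y_k\ge q+d/D$ for all $y\in B_1(x)$, then
\[c_x\ge\lambda(1-\gamma)\,d\int_0^1(q+u(r-q))_+^{d-1}\,du.\]
\end{enumerate}
\end{lemma}

Taking $q=r$ in (i), we see that
\begin{equation}\label{eq:crude}
c_x\le d\max_{y\in B_1(x)}(Q_k^y)^{d-1}\qquad\text{whenever }X_x\ge k.
\end{equation}

\begin{lemma}\label{lem:upper}
The chain is positive recurrent. There is an integer $h\in[0,k_*+C]$ such that
\begin{equation}\label{eq:moments}
\E\,\Lambda^{\sum_{x\in T}(X_x-h)}\le2\qquad\text{for all }T\subseteq V\text{ with }|T|\le d+1.
\end{equation}
Moreover, for all $v\in V$ and $t>0$,
\begin{equation}\label{eq:upQ}
\P\big(Q_k^v>\max\{F_+(k-t),D^{-b}\}\text{ for some }k\big)\le2e^{-tD^b}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:lower}
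For all $v\in V$ and $t>0$,
\[
\P\big(Q_k^v<F_-(k+t)-D^{-b}\text{ for some }k\big)\le2e^{-tD^b}.
\]
\end{lemma}

For an integer $t\ge1$, let $\ell_t$ be the largest integer $\ell\ge1$ with $F_-(\ell+t)\ge4D^{-b}$, and let $\ell_t=0$ if there is none. By \eqref{eq:F},
\begin{equation}\label{eq:ell}
k_*-t-C\le\ell_t\le k_*+C,\qquad\text{and}\qquad \eps d^{\ell_t+t}\le C\log D\ \text{ if }\ell_t\ge1.
\end{equation}
Let $\cG_x(t)$ be the event that $Q^y_k\ge F_-(k+t)-D^{-b}$ for all $k$ and all $y\in B_1(x)$. By Lemma~\ref{lem:lower}, it fails with probability at most $\beta_t=4De^{-tD^b}$. On $\cG_x(t)$, if $X_x\le k<\ell_t$, Lemma~\ref{lem:rates}(ii) gives
\begin{equation}\label{eq:alpha}
c_x\ge\alpha_k:=\lambda(1-\gamma)d\,\big(F_-(k+1+t)-2D^{-b}\big)^{d-1}\ge c\exp(-C\eps d^{k+t}).
\end{equation}

The last two lemmas concern the levels above $k_*$.

\begin{lemma}\label{lem:starup}
For all $v\in V$ and all integers $m\ge0$, we have $\P(X_v>h+m)\le D^C\rho_v^{\,dm}$.
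\end{lemma}

\begin{lemma}\label{lem:starlow}
Let $t\ge1$ and $m\ge0$ be integers. There are numbers $\pi_S\in[D^{-C}\rho_S^{\,dm},1]$ such that, for every family $\cS$ of disjoint stars,
\[
\P\Big(\min_{x\in S}X_x<\ell_t+m\text{ for all }S\in\cS\Big)\le\prod_{S\in\cS}(1-\pi_S)+D^Ce^{-tD^b}\sum_{S\in\cS}\pi_S.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:max}]
Recall that $\rho_v^d\le1/D$. For integers $m\ge m_*$, Lemma~\ref{lem:starup} gives
\[
\P(M>h+m)\le D^C\sum_v\rho_v^{\,dm}\le D^{C-(m-m_*)}.
\]
This proves the bound on the upper tail.

For the lower tail, fix an integer $t\ge1$ and put $m=\lfloor m_*\rfloor-t-C_1$, where $C_1$ is a large integer constant. By \eqref{eq:ell}, $\ell_t+m\ge k_*+m_*-2t-C$. It therefore suffices to show that
\begin{equation}\label{eq:Mlow}
\P(M<\ell_t+m)\le2e^{-t}.
\end{equation}
On $\cG_x(t)$ we have $Q^x_{\ell_t}>0$, and so $M\ge\ell_t$. This proves \eqref{eq:Mlow} when $m\le0$.

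Let $m>0$. For each $v$ choose a star $S_v\ni v$ with $\rho_{S_v}=\rho_v$. Go through the vertices in decreasing order of $\rho_v$, and keep $S_v$ if it is disjoint from the stars kept so far. A kept star meets $S_v$ for at most $2dD^2\le D^3$ vertices $v$. The kept stars therefore satisfy
\[
\sum_S\pi_S\ge D^{-C-3}\sum_v\rho_v^{\,dm}\ge D^{-C-3+t+C_1}\ge t
\]
if $C_1$ is large. Discard stars until $t\le\sum_S\pi_S\le t+1$. Lemma~\ref{lem:starlow} now bounds the left side of \eqref{eq:Mlow} by $e^{-t}+(t+1)D^Ce^{-tD^b}\le2e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
We begin with the upper bound. By Lemma~\ref{lem:starup} and \eqref{eq:rho}, there is a constant $C_1$ such that $\P(X_v\ge k)\le\Phi_v(k-C_1)$ for $k\ge k_*+C_1$. For smaller $k$, we sum \eqref{eq:flux} and use \eqref{eq:crude}, \eqref{eq:F} and \eqref{eq:upQ} with $t=1$ to get
\[
\P(X_v\ge k+1)=\E\big[c_v\one_{\{X_v\ge k\}}\big]\le C\exp(-c\eps d^k)+CD^{-b}.
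\]
When $k\le k_*+C_1$ we have $\eps d^k\le C\log D$, so the second term is absorbed by the first after decreasing $c$. This proves the upper bound. Summing it gives $\E X_v\le\log_d(1/\eps)+C$.

For the lower bound take $t=1$, and write $\ell=\ell_1$ and $\beta=\beta_1$. By \eqref{eq:F} and \eqref{eq:alpha}, $\alpha_k\ge d(1-C\eps d^k)$. Hence there is an integer $k_1\in[0,\ell]$ with $|k_1-\log_d(1/\eps)|\le C$ such that $\alpha_k\ge3/2$ for $0\le k<k_1$. For $1\le k\le k_1$, \eqref{eq:flux} gives
\[
\P(X_v\le k)\ge\E\big[c_v\one_{\{X_v<k\}}\big]\ge\tfrac32\big(\P(X_v<k)-\beta\big).
\]
By downward induction, $\P(X_v<k)\le(2/3)^{k_1-k+1}+3\beta$. Thus $\P(X_v\ge k_1)\ge1/4$ and $\E X_v\ge k_1-3$, which completes the estimate of the mean.

For $k_1\le k<\ell$, \eqref{eq:flux} gives $\P(X_v>k)\ge\alpha_k(\P(X_v=k)-\beta)$. Since $\alpha_k\le d$, it follows that
\[
\P(X_v\ge k+1)\ge\frac{\alpha_k}{d+1}\,\P(X_v\ge k)-\beta.
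\]
We iterate this, using \eqref{eq:alpha} and $k-k_1\le C\eps d^k$. The accumulated error $\ell\beta$ is negligible by \eqref{eq:ell}, and we obtain
\[
\P(X_v\ge k)\ge c\exp(-C_2\eps d^k),\qquad 0\le k\le\ell,
\]
for a constant $C_2$. This is the required bound when $k\le\min\{\ell,k_*-\log_dC_2\}$. Finally, Lemma~\ref{lem:starlow} applied to a single star $S\ni v$ with $\rho_S=\rho_v$ gives
\[
\P(X_v\ge\ell+m)\ge\pi_S/2\ge D^{-C}\rho_v^{\,dm},\qquad m\ge0.
\]
By \eqref{eq:rho} and \eqref{eq:ell}, this is the required bound for all remaining $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} with $t=\delta$. The derivatives of $F_\pm$ are bounded by $C$. So, with probability at least $1-4\exp(-D^{b/2})$,
\[
F_-(k)-C\delta\le Q_k^v\le F_+(k)+C\delta\qquad\text{for all }k.
\]
Write $z=\lambda^{(d^k-1)/(d-1)}\le1$. Then $F_\pm(k)=z^{s_\pm}$, where $s_\pm\ge1/2$ and $|s_\pm-1|\le C\gamma/\eps$. Hence $|F_\pm(k)-z|\le C\gamma/\eps$. Since $\delta\le\gamma$, the result follows.
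\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor} and~\ref{cor:er}]
For large $N$, Condition~\ref{cond} holds with $\lambda_0=\lambda$ and $\gamma=\eps/8$. Theorem~\ref{th:max} and \eqref{eq:mstar} give \eqref{eq:cor}. With $s=\log N/\log D\ge1$, this reads
\[
M-\log_d\log N=(1+o(1))\frac{s}{d(d-1)}-\log_ds+O_{\P}(1),
\]
which implies (i) and (ii). In the Erd\H{o}s--R\'enyi case, the Chernoff bound and the Borel--Cantelli lemma show that $\max_v|D_v/(Np_N)-1|\to0$ almost surely.
\end{proof}

\subsection{Proofs of the neighborhood estimates}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
Break ties by independent uniform marks, with the largest mark winning. Given that $x$ has mark $u$, it beats a competitor $y$ with probability
\[
\chi_u(y)=(1-u)\one_{\{X_y\ge k\}}+u\one_{\{X_y\ge k-1\}}.
\]
Splitting according to the origin of the task, as in \cite{BMW}, we get
\[
c_x=\lambda\int_0^1\Big(\mathrm E\prod_{i=1}^{d-1}\chi_u(y_i)+\sum_{y\in\cN_x}\frac{d-1}{D_y}\,\chi_u(y)\,\mathrm E\prod_{i=1}^{d-2}\chi_u(z_i)\Big)du.
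\]
Here $\mathrm E$ averages over $y_i$ drawn from $\cN_x$ and $z_i$ drawn from $\cN_y\setminus\{x\}$, without replacement.

The average of $\chi_u$ over $\cN_y$ is $R_y=(1-u)Q_k^y+uQ_{k-1}^y$. Each draw from $\cN_y$ excludes fewer than $d$ vertices, so its conditional mean lies between $(R_y-d/D)_+$ and $(1+2d/D)R_y$. Also, $\sum_{y\in\cN_x}\chi_u(y)/D_y$ lies between $(1-\gamma)R_x$ and $(1+\gamma)R_x$. Both claims follow, since $(1+\gamma)(1+2d/D)^{d-1}\le1+2\gamma$.
\end{proof}

We next introduce a coordinate in which the mean-field profile has slope $-1$. Let $\mu$ be either $\lambda_+$ or $\lambda_-$, and let $F$ be the corresponding function $F_\pm$. Put $A=\mu^{-1/(d-1)}$, and for $0<q<A$ define
\[
\varphi(q)=\mu q^d,\qquad w(q)=\log(A/q),\qquad g(q)=\log_d\frac{\log D}{w(q)}.
\]
Then $w(\varphi(q))=d\,w(q)$, and
\[
g(\varphi(q))=g(q)-1,\qquad g(F(t))=g(1)-t,\qquad g'(q)=\frac1{q\,w(q)\log d}.
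\]

We record three facts for $q\in[\theta_6,1+D^{-b}]$. In this range $c\gamma\le w(q)\le\log D$. Let $r=\varphi^{-1}(q)$. First, $\varphi(q)/q=e^{-(d-1)w(q)}$ and $q/r=e^{-(1-1/d)w(q)}$, so
\begin{equation}\label{eq:gaps}
q-\varphi(q)=\mu(r^d-q^d)\ge c\gamma q,\qquad r-q\ge c\gamma r.
\end{equation}
Second, $|(\log g')'|\le C/(\gamma q)$. Hence $g'$ varies by a factor of at most $1+\delta$ on any subinterval of this range of length $2/D$. Third, put $\eta=D^{-3b/4}$. If $q'\in\{\varphi(q),q,r\}$, then $w(q')\le d\log D$, and so
\begin{equation}\label{eq:convert}
\begin{aligned}
g(q'')\le g(q')+\eta\ &\Longrightarrow\ q''\le(1+\delta)q',\\
g(q'')\ge g(q')-\eta\ &\Longrightarrow\ q''\ge(1-\delta)q'.
\end{aligned}
\end{equation}

For $k\ge1$, the quantity $Q^v_k$ increases by $1/D_v$ at rate $D_vI$ and decreases by $1/D_v$ at rate $D_vJ$, where
\[
I=\frac1{D_v}\sum_{x\in\cN_v}c_x\one_{\{X_x=k-1\}},\qquad J=Q^v_k-Q^v_{k+1}.
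\]

\begin{lemma}\label{lem:inflow}
Let $k\ge1$.
\begin{enumerate}
\item[\rm(i)] Let $\mu=\lambda_+$, $q=Q_k^v\ge\theta_6$ and $r=\varphi^{-1}(q)$. If $Q^y_{k-1}\le(1+\delta)r$ and $Q^y_k\le(1+\delta)q$ for all $y\in B_2(v)$, then $I\le(1-\gamma)(q-\varphi(q))$.
\item[\rm(ii)] Let $\mu=\lambda_-$, $q=Q_k^v+D^{-b}$ and $r=\varphi^{-1}(q)$. If $Q^y_{k-1}+D^{-b}\ge(1-\delta)r$ and $Q^y_k+D^{-b}\ge(1-\delta)q$ for all $y\in B_2(v)$, then $I\ge(1+2\gamma)(q-\varphi(q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\Gamma=d\int_0^1(q+u(r-q))^{d-1}du=\frac{r^d-q^d}{r-q}\ge r^{d-1}.
\]
In case (i), Lemma~\ref{lem:rates}(i) and \eqref{eq:gaps} give
\[
I\le\big((1+\delta)r-q\big)\lambda(1+2\gamma)(1+\delta)^{d-1}\Gamma\le\Big(1+\frac{C\delta}{\gamma}\Big)\frac{1+2\gamma}{1+4\gamma}\,(q-\varphi(q)).
\]
In case (ii), $r\ge q^{1/d}\ge D^{-b/2}$, so $d/D\le D^{-b}\le\delta r$. We may therefore apply Lemma~\ref{lem:rates}(ii) with $r-3\delta r$ and $q-3\delta r$. It gives $c_x\ge\lambda(1-\gamma)(\Gamma-C\delta r^{d-1})$ for every $x\in\cN_v$ with $X_x=k-1$. The fraction of such $x$ is at least $(1-\delta)r-q$. Hence
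\[
I\ge\Big(1-\frac{C\delta}{\gamma}\Big)\frac{1-\gamma}{1-4\gamma}\,(q-\varphi(q)).
\]
Both claims follow because $\gamma\le1/8$ and $\delta/\gamma^2\to0$.
\end{proof}

We prove the lower estimate first, since it shows the method in its simplest form. It uses the existence of the stationary law, which is established independently in the proof of Lemma~\ref{lem:upper}.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take $\mu=\lambda_-$ and define the bounded functions
\[
W_{v,k}=\exp\big(-D^b\,[\,k+g(Q^v_k+D^{-b})\,]\big),\qquad U_v=\sum_{k\ge0}W_{v,k}.
\]
The term $W_0:=W_{v,0}$ is a constant. A jump changes $\log W_{v,k}$ by at most $CD^{2b+a-1}\le D^{-b}$. Thus $(L+1)W_{v,k}\le DW_{v,k}$ at every state.

Fix $v$ and a state. Call a level $k\ge1$ \emph{dominated} if $W_{y,k'}\ge D^5W_{v,k}$ for some $y\in B_2(v)$ and some $k'$ with $|k'-k|\le1$. The dominated levels contribute at most $3D^{-4}\sum_{y\in B_2(v)}U_y$ to $(L+1)U_v$.

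Suppose that $k\ge1$ is not dominated, and let $q=Q_k^v+D^{-b}$. For all $y$ and $k'$ as above,
\[
k'+g(Q^y_{k'}+D^{-b})\ge k+g(q)-\eta.
\]
By \eqref{eq:convert}, Lemma~\ref{lem:inflow}(ii) applies, and
\[
J\le q-(1-\delta)\varphi(q)\le(1+C\delta/\gamma)(q-\varphi(q)).
\]
Consequently,
\[
\frac{LW_{v,k}}{W_{v,k}}\le D^bg'(q)\big[(1+C\delta)J-(1-C\delta)I\big]\le-D^bg'(q)\,\gamma\,(q-\varphi(q))\le-\frac{cD^b\gamma^2}{\log D}\le-1.
\]

We have shown that $(L+1)U_v\le W_0+3D^{-4}\sum_{y\in B_2(v)}U_y$. Taking stationary expectations and maximizing over $v$ gives $\E U_v\le2W_0$. If $Q^v_k+D^{-b}<F_-(k+t)$, then $k+g(Q_k^v+D^{-b})<g(1)-t$, and so $W_{v,k}>e^{tD^b}W_0$. Markov's inequality completes the proof.
\end{proof}

The mirror image of this argument does not give the upper estimate, because a few very long queues would receive too much weight. We therefore disregard levels occupied by very few neighbors, and account for those neighbors individually.

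\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Take $\mu=\lambda_+$. Let $H(q)=0$ for $q<\theta_6$, and for $\theta_6\le q\le1$ let
\[
H(q)=\Lambda^{g(q)}\psi(q),\qquad \psi(q)=\Big(\frac{\min\{q,D^{-b}\}}{\theta_8}\Big)^p.
\]
The function $H$ is nondecreasing. We have $g\ge0$ on $[\theta_6,1]$ and $g\le1$ on $[\theta_6,2\theta_7]$. Since $bp=5d$, it follows that
\begin{equation}\label{eq:H}
H(q)\le D^{-4d}\quad(q\le2\theta_7),\qquad H(q)\ge D^{5d}\quad(q\ge\theta_9).
\end{equation}
On $[\theta_6,1]$, the one-sided derivatives satisfy
\begin{equation}\label{eq:H'}
c/q\le(\log H)'(q)\le D^{2a}/q.
\end{equation}

Put $Y_{v,k}=\Lambda^kH(Q^v_k)$ and $\bar Y_v=\max_kY_{v,k}$. The quantity $Y_0:=Y_{v,0}=H(1)$ is a constant, and $1\le Y_0\le\Lambda^{k_*+C}$. Any two nonzero values of $H$ have ratio at most $\Lambda^{C\log D}$. Comparing with the last nonzero term, we get
\begin{equation}\label{eq:summax}
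\sum_{k\ge0}Y_{v,k}^j\le C\log D\cdot\bar Y_v^j\le D\,\bar Y_v^j,\qquad j\ge1.
\end{equation}

Let $n=\lceil D^{4b}\rceil$. For $v\in V$ and $T\subseteq V$ with $j:=n-|T|\ge0$, define
\[
\Pi_T=\Lambda^{\sum_{x\in T}X_x},\qquad
U_{T,v}=\begin{cases}\Pi_T\sum_{k\ge0}Y_{v,k}^j,&j\ge1,\\ \Pi_T,&j=0.\end{cases}
\]
We claim that at every state
\begin{equation}\label{eq:drift}
\big(L+\tfrac14\big)U_{T,v}\le\tfrac14Y_0^n+\sum_{T',v'}\omega(T,v;T',v')\,U_{T',v'},
\end{equation}
where the weights $\omega\ge0$ do not depend on the state, and sum to at most $3/D$ for each $(T,v)$.

Fix $(T,v)$ and a state. Write $W_k=\Pi_TY_{v,k}^j$. When $j=0$ there is only the term $W_0=\Pi_T$. The jumps that can affect $U_{T,v}$ have total rate at most $CD$. Call a level $k$ \emph{thin} if $Q^v_k\le\theta_7$, and \emph{thick} otherwise.

\smallskip\noindent\emph{Step 1: thin levels.}
Here $j\ge1$. If $Q_k^v<\theta_6/2$, then $W_k$ vanishes both now and after any one jump. For every other thin level, \eqref{eq:H} shows that $W_k$, now or after one jump, is at most $\Lambda\Pi_T(\Lambda^kD^{-4d})^j$. Suppose there is such a level, and let $k'$ be the largest. At least $D^{6b}/2\ge n$ neighbors of $v$ have queue length at least $k'$. Hence $\Pi_{T'}\ge\Lambda^{jk'}$ for some $j$-element set $T'\subseteq\cN_v\setminus T$. Summing a geometric series in $k$, we get
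\[
\sum_{k\text{ thin}}\big(L+\tfrac14\big)W_k\le CD\Lambda D^{-4dj}\sum_{T'\subseteq\cN_v\setminus T,\ |T'|=j}U_{T\cup T',v}.
\]
The total weight on the right is at most $CD^d(2D^{1-4d})^j\le1/D$.

For a thick level, \eqref{eq:H'} shows that a jump changes $\log Y^j_{v,k}$ by at most $2nD^{2a-7b}\le\delta$. In particular,
\begin{equation}\label{eq:rough}
\big(L+\tfrac14\big)W_k\le CD\Lambda W_k\le D^{d+1}W_k\qquad(k\text{ thick}).
\end{equation}

\smallskip\noindent\emph{Step 2: a tagged server has many competitors.}
Suppose that $Q^y_{X_x}\ge\theta_9$ for some $x\in T$ and $y\in B_1(x)$. Then $\Lambda^{X_x}\le D^{-5d}\bar Y_y$ by \eqref{eq:H}. Using \eqref{eq:summax},
\[
U_{T,v}\le D^{1-5d}\,\Pi_{T\setminus\{x\}}\bar Y_y\bar Y_v^j\le D^{1-5d}\big(U_{T\setminus\{x\},y}+U_{T\setminus\{x\},v}\big).
\]
By \eqref{eq:rough}, all thick levels together contribute at most $D^{d+1}$ times the right side. Summing over the at most $2nD$ pairs $(x,y)$ gives total weight at most $1/D$.

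For the rest of the proof of \eqref{eq:drift}, suppose that there is no such pair. Then every $x\in T$ has $X_x\ge1$, and $c_x\le d\theta_9^{d-1}=1/(4\Lambda)$ by \eqref{eq:crude}. Write $Y=Y_{v,k}$, and let $e_x$ be the unit vector at $x$. We have
\[
LW_k=\Pi_T\,LY^j+\Pi_T\sum_{x\in T}\big[c_x(\Lambda-1)Y^j(X+e_x)-(1-\Lambda^{-1})Y^j(X-e_x)\big].
\]
For thick $k$, a jump changes $Y^j$ by a factor within $e^{\pm\delta}$, so
\begin{equation}\label{eq:split}
\frac{LW_k}{W_k}\le\frac{LY^j}{Y^j}-\frac{|T|}2.
\end{equation}
For $k=0$ the factor $Y^j$ is constant. Thus $(L+\frac14)W_0$ is negative if $T\ne\emptyset$, and equals $Y_0^n/4$ if $T=\emptyset$. It remains to treat thick levels $k\ge1$ when $j\ge1$.

\smallskip\noindent\emph{Step 3: dominated levels.}
Call such a level \emph{dominated} if $Y^j_{y,k'}\ge D^{d+5}Y^j_{v,k}$ for some $y\in B_2(v)$ and some $k'$ with $|k'-k|\le1$. By \eqref{eq:rough}, the dominated levels contribute at most $3D^{-4}\sum_{y\in B_2(v)}U_{T,y}$. The total weight is again at most $1/D$.

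We now show that $LW_k\le-W_k/4$ for every thick level $k\ge1$ that is not dominated. Let $q=Q_k^v$. Let $\Delta_+$ and $\Delta_-$ be the absolute changes in $\log H$ when $q$ increases and decreases by $1/D_v$. (If $q=1$, then $I=0$ and we set $\Delta_+=0$.) Then $j\Delta_\pm\le\delta$, and
\begin{equation}\label{eq:LY}
\frac{LY^j}{Y^j}=D_v\big[I\,(e^{j\Delta_+}-1)-J\,(1-e^{-j\Delta_-})\big].
\end{equation}

\smallskip\noindent\emph{Step 4: the case $j<D^b$.}
Here the tagged servers supply the negative drift. We first note that $Q^v_{k-1}\le D^{2b}q$. Otherwise $q<D^{-2b}$, and so $\psi(Q^v_{k-1})\ge\psi(D^bq)=D^{5d}\psi(q)$. This would give $Y_{v,k-1}\ge D^{5d}\Lambda^{-1}Y_{v,k}\ge D^{d+5}Y_{v,k}$, and $k$ would be dominated.

Therefore $I\le dD^{2b}q$. By \eqref{eq:H'} and \eqref{eq:LY}, $LY^j/Y^j\le2dD^{3b+2a}\le n/8$. Since $|T|\ge n/2$, \eqref{eq:split} gives $LW_k\le-nW_k/8$.

\smallskip\noindent\emph{Step 5: the case $j\ge D^b$.}
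Here the neighborhood supplies the negative drift. Since $k$ is not dominated,
\begin{equation}\label{eq:nondom}
Y_{y,k'}\le\Lambda^\eta Y_{v,k}\qquad\text{for }y\in B_2(v),\ |k'-k|\le1.
\end{equation}
If $Q^y_{k'}>q$, then $\psi(Q^y_{k'})\ge\psi(q)$, and \eqref{eq:nondom} gives $k'+g(Q^y_{k'})\le k+g(q)+\eta$. By \eqref{eq:convert}, the hypotheses of Lemma~\ref{lem:inflow}(i) hold. Hence $I\le(1-\gamma)(q-\varphi(q))$.

Next we show that $Q:=Q^v_{k+1}$ satisfies
\begin{equation}\label{eq:next}
Q\le\varphi(q)+D^{-3a}q.
\end{equation}
We may assume that $Q>D^{-3a}q$, so that $Q\ge\theta_6$. Suppose that $Q<D^{-b}$. Then $w(Q)\ge b\log D$, and $w(q)\ge w(Q)-3a\log D\ge0.9\,w(Q)$. Thus $g(Q)\ge g(q)-1/4$. Also $\psi(Q)\ge D^{-3ap}\psi(q)\ge\Lambda^{-1/4}\psi(q)$. Together these give $Y_{v,k+1}\ge\Lambda^{1/2}Y_{v,k}$, which contradicts \eqref{eq:nondom}. So $Q\ge D^{-b}$, and $\psi(Q)=\psi(q)$. Now \eqref{eq:nondom} gives $g(Q)\le g(\varphi(q))+\eta$, and \eqref{eq:next} follows from \eqref{eq:convert}.

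By \eqref{eq:gaps} and \eqref{eq:next}, $J\ge(1-\gamma/2)(q-\varphi(q))$. Since $\log\psi$ is concave and $g'$ varies by a factor of at most $1+\delta$, we have $\Delta_+\le(1+\delta)\Delta_-$. Substituting in \eqref{eq:LY}, and using \eqref{eq:gaps} and \eqref{eq:H'}, we get
\[
\frac{LY^j}{Y^j}\le-\frac\gamma4\,jD_v\Delta_-\,(q-\varphi(q))\le-c\,j\gamma^2\le-1.
\]
Together with \eqref{eq:split}, this completes the proof of \eqref{eq:drift}.

\smallskip\noindent\emph{Step 6: the maximum principle.}
Start the chain from the empty state, where $U_{T,v}\le Y_0^n$. The number of tasks up to time $\tau$ is bounded by a Poisson variable. Thus Dynkin's formula applies, and
\[
u(\tau)=\sup_{s\le\tau}\max_{T,v}\E\,U_{T,v}(X(s))
\]
is finite. Integrating \eqref{eq:drift} gives $u(\tau)\le Y_0^n+(12/D)\,u(\tau)$. Hence $u(\tau)\le2Y_0^n$ for all $\tau$.

Since $U_{T,v}\ge\Pi_TY_0^{n-|T|}$, the laws of $X(s)$, $s\ge0$, are tight. The chain is irreducible, because a shortest queue can always receive a task and a nonempty queue can always lose one. It is therefore positive recurrent, and by Fatou's lemma $\E U_{T,v}\le2Y_0^n$ in stationarity. This gives \eqref{eq:moments} with $h=\lceil\log_\Lambda Y_0\rceil$.

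Finally, if $Q_k^v>\max\{F_+(k-t),D^{-b}\}$, then $\psi(Q_k^v)=\psi(1)$ and $k+g(Q_k^v)>g(1)+t$. Hence $U_{\emptyset,v}>\Lambda^{tn}Y_0^n$, and \eqref{eq:upQ} follows from Markov's inequality.
\end{proof}

\subsection{Proofs of the estimates for stars}

\begin{proof}[Proof of Lemma~\ref{lem:starup}]
Write $Z_x=X_x-h$. A task joins $x$ only if $x$ is a shortest queue in its sample. Summing \eqref{eq:flux} therefore gives
\begin{equation}\label{eq:viastar}
\P(Z_x>m)\le\sum_{S\ni x}\lambda_S\,\P\Big(\min_{y\in S}Z_y\ge m\Big)
\end{equation}
for integers $m\ge0$. With \eqref{eq:total} and \eqref{eq:moments}, this implies
\begin{equation}\label{eq:first}
\P(Z_x\ge s)\le D^C\Lambda^{-ds}\qquad\text{for real }s\ge0.
\end{equation}

Fix a star $S$ and put $\sigma=\sum_{x\in S}Z_x$. For $i\ge0$, let $E_i$ be the event that $\sigma=i$ and that $Z_z\ge\min_{x\in S}Z_x$ for some $z\notin S$ within distance two of $S$. On $E_i$ there are two possibilities. If $\min_{x\in S}Z_x\ge i/(2d)$, then $\sigma+Z_z\ge i(1+1/(2d))$, and we apply \eqref{eq:moments} to $S\cup\{z\}$. Otherwise some $x\in S$ satisfies
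\[
dZ_x\ge i\,\frac{d-1/2}{d-1}\ge i\Big(1+\frac1{2d}\Big),
\]
and we apply \eqref{eq:first}. Therefore
\[
\P(E_i)\le D^C\Lambda^{-i(1+1/(2d))}\le D^C(\rho_S/2)^i.
\]
The last inequality uses \eqref{eq:rho}, \eqref{eq:Lambda} and $(1-\frac1{4d})(1+\frac1{2d})>1$.

On $\{\sigma=i\}\setminus E_i$, all $d$ servers of $S$ are busy, and only tasks whose sample is exactly $S$ join them. Equating the flows between $\{\sigma\le i\}$ and $\{\sigma>i\}$, we get
\[
d\,\P(\sigma=i+1)\le\lambda_S\,\P(\sigma=i)+d^2\,\P(E_i)+d\,\P(E_{i+1}).
\]
Thus $\rho_S^{-i-1}\P(\sigma=i+1)\le\rho_S^{-i}\P(\sigma=i)+D^C2^{-i}$. It follows that $\P(\sigma=i)\le D^C\rho_S^{\,i}$ for all $i\ge0$, and so
\[
\P\Big(\min_{x\in S}Z_x\ge m\Big)\le\P(\sigma\ge dm)\le D^C\rho_S^{\,dm}.
\]
Substituting this in \eqref{eq:viastar} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:starlow}]
Write $\ell=\ell_t$ and $K=\ell+m$. If $K=0$ we take $\pi_S=1$, so assume $K\ge1$. Put
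\[
\sigma_S=\sum_{x\in S}\min\{X_x,K\}.
\]
This variable decreases at rate at most $d$. If $\sigma_S=i<dK$, every task with sample $S$ increases it, so it increases at rate at least $\lambda_S$. If $i<d\ell$, the shortest queue in $S$ has length at most $\lfloor i/d\rfloor$. In that case \eqref{eq:alpha} shows that the rate of increase is at least $\alpha_{\lfloor i/d\rfloor}$ on the event $\bigcap_{x\in S}\cG_x(t)$.

Let $\zeta_S$ be the birth--death chain on $\{0,\dots,dK\}$ with death rate $d$ and birth rates
\[
r_S(i)=\begin{cases}\min\{1,\alpha_{\lfloor i/d\rfloor}\},&i<d\ell,\\ \lambda_S,&d\ell\le i<dK.\end{cases}
\]
Let $\nu_S$ be its stationary law, and set $\pi_S=\nu_S(dK)$. All birth rates are at most $d/2$, so $\nu_S(0)\ge1/2$. By \eqref{eq:ell}, \eqref{eq:alpha} and $\ell\le C\log D$,
\begin{equation}\label{eq:nu}
\nu_S(i)\ge D^{-C}\quad(i\le d\ell),\qquad \pi_S=\nu_S(d\ell)\,\rho_S^{\,dm}\ge D^{-C}\rho_S^{\,dm}.
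\end{equation}

Let $P_S(s,i)$ be the probability that $\zeta_S$, started from $i$, is at $dK$ at time $s$. It is nondecreasing in $i$. The generator of $\zeta_S$ maps the function
\[
u_S(i)=\int_0^\infty\big(P_S(s,i)-\pi_S\big)\,ds
\]
to $\pi_S-\one_{\{i=dK\}}$. Summing this identity against $\nu_S$ over $\{0,\dots,i\}$ gives
\begin{equation}\label{eq:poisson}
\nu_S(i)\,r_S(i)\,\big(u_S(i+1)-u_S(i)\big)\le\pi_S,\qquad i<dK.
\end{equation}

Now run the chains $\zeta_S$, $S\in\cS$, independently, and let $\mathcal A$ be their joint generator. Put $f(z)=\prod_{S\in\cS}\one_{\{z_S<dK\}}$, $\bar f=\prod_{S\in\cS}(1-\pi_S)$, and
\[
u(z)=\int_0^\infty\Big(\prod_{S\in\cS}\big(1-P_S(s,z_S)\big)-\bar f\Big)ds.
\]
Then $\mathcal Au=\bar f-f$, and
\[
0\le u(z)-u(z+e_S)\le u_S(z_S+1)-u_S(z_S).
\]
With $\sigma=(\sigma_S)_{S\in\cS}$, stationarity gives $\E\,L(u\circ\sigma)=0$. Hence
\[
\E f(\sigma)-\bar f=\E\big[L(u\circ\sigma)-(\mathcal Au)(\sigma)\big].
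\]

The stars are disjoint, so each jump of $X$ changes at most one coordinate of $\sigma$. Since $u$ is nonincreasing, a star $S$ contributes a positive amount inside the last expectation only when $\sigma_S$ increases at a rate below $r_S(\sigma_S)$. This requires $\sigma_S<d\ell$ and the failure of $\cG_x(t)$ for some $x\in S$, which has probability at most $d\beta_t$. By \eqref{eq:nu} and \eqref{eq:poisson}, the contribution is then at most $\pi_S/\nu_S(\sigma_S)\le D^C\pi_S$. Summing over $S\in\cS$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

On a nearly regular graph of large degree $D$, the stationary queue lengths follow the mean-field prediction down to probabilities of order $D^{-c}$. Smaller probabilities are governed by a single set of $d$ servers that is sampled repeatedly. These two regimes determine the tail at every server, and the longest queue, up to a bounded shift.

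We have not optimized $D_0$ or $a$. The proof gives a very large $D_0$ and a very small $a$, while Remark~\ref{rem:nec} shows only that $a\le1$ is necessary. The results do not cover graphs of small degree, or a fixed degree with $\lambda\uparrow1$. In the latter regime the large-scale geometry matters, and our argument fails because it uses the spare capacity $1-\lambda$ to absorb the fluctuations within a neighborhood. In particular, we do not know whether the mean queue length on $\mathbb Z^2$ or $\mathbb Z^3$ remains of order $\log(1/(1-\lambda))$.

\end{document}
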